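\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{A Cascade of Liquid-Gas Transitions between Superradiant Superfluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mean-field theory predicts that lattice bosons in a superradiant cavity undergo a liquid-gas transition between two superfluids. We prove that this transition occurs in the Bose-Hubbard model with cavity-mediated attraction in every dimension $d\ge2$, with all quantum fluctuations retained. When the attraction nearly cancels the on-site repulsion and tunneling is weak, there is a whole cascade of transitions. At each one the density jumps by almost one atom per site, between two phases with condensate fraction close to one. We determine the number of such jumps up to a constant factor. They are driven by an exponentially small preference of the superfluid for integer filling, which we bound from both sides. Below the coupling at which jumps first appear, the largest slope of the density obeys an exact Curie-Weiss law. Its exponent is $1$ in every dimension, with no crossover to the Wilson-Fisher value.
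\end{abstract}

\maketitle

\emph{Introduction}.
A pumped quantum gas in an optical cavity can scatter light collectively and order in the lattice that this light creates \cite{Baumann}. With strong on-site repulsion, both superfluids and Mott insulators are observed inside the superradiant phase \cite{Klinder,Landig}, and the boundary between them has been compared quantitatively with simulations \cite{Lin}.

To explain a kink in the cavity field seen in Hamburg \cite{Klinder}, Chen proposed a first-order transition between two superfluids of different density \cite{Chen}. In his single-site mean-field theory the transition ends at a critical point, where the slope of the density diverges with exponent $1$. He expected fluctuations to change this exponent to about $1.24$ in three dimensions. Liquid-gas transitions have also been predicted for fermions in a cavity \cite{Keeling} and for Bose mixtures with and without a cavity \cite{He,Zhang}.

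It is known that an infinite-range coupling can be decoupled exactly \cite{Lieb,Roman}. H\"ormann recently used this to describe the first-order transitions of cavity-coupled matter as folds of the bare equation of state \cite{Hormann}. Whether a fold exists is then a question about the bare Bose-Hubbard model, whose mean-field energy is known to be exact in the limit of infinite coordination number \cite{Farhat}. In finite dimension one must show that the equation of state folds, and that both coexisting phases are condensed. We know of no earlier proof of such a coexistence.

This Letter supplies one. We show the following. (1) In every dimension $d\ge2$ there are first-order transitions between two Bose-condensed phases. (2) They form a cascade whose length we determine up to a constant factor. (3) The exponent of the kink is exactly $1$.

\emph{Model}.
We use the lowest-band model of Ref.~\cite{Chen} on a periodic lattice of $V=L^d$ sites. The hopping amplitudes $t_r=t_{-r}\ge0$ have finite range, less than $L/2$, and are positive on the unit vectors. We set $W=\sum_rt_r$. The emergent lattice of Ref.~\cite{Chen} has $d=3$ and $W=4t+2t'+2t_y$.

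The cavity couples to the atom number $\hat N$ through $\eta(\hat a+\hat a^\dagger)\hat N$. For detuning $\Delta_c$ and decay rate $\kappa$, its stationary amplitude is $\alpha=\eta N/(\Delta_c+i\kappa)$. A jump or kink in the density is therefore also one in the light field. Eliminating the cavity gives
\begin{align}
H&=H_0-\mu\hat N-g\hat N^2/V,\label{H}\\
H_0&=\sum_{\{x,x'\}}t_{x-x'}(\hat b_x-\hat b_{x'})^\dagger(\hat b_x-\hat b_{x'})+\frac U2\sum_x\hat n_x^2 .\nonumber
\end{align}
A constant $W+U/2$ has been absorbed into $\mu$. The coupling $g=-\Delta_c\eta^2V/(\Delta_c^2+\kappa^2)$ is held fixed as $V\to\infty$.

For $\kappa=0$ and $\Delta_c<0$ the elimination is an exact displacement. For $\kappa>0$ we follow Ref.~\cite{Chen} in selecting phases by minimizing the energy. We also drop the dispersive shift of the cavity, as is done there. Unlike Ref.~\cite{Chen}, we treat $t_r$ and $U$ as parameters independent of $\alpha$. All results below concern Eq.~(\ref{H}) at zero temperature and involve no further approximation.

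The model is stable for $g<U/2$. We write
\begin{equation}
\delta=1-\frac{2g}U,\qquad m=\frac{\mu}{\delta U}.
\end{equation}
Ground states are taken with definite $N$, and $N_0=V^{-1}\sum_{x,y}\langle\hat b_x^\dagger\hat b_y\rangle$ is their condensate number. Positive constants $c,C$ may change from line to line. They depend only on $d$ and the ratios $t_r/W$.

\emph{Effective Theory}.
Let $e(n)$ be the ground-state energy per site of $H_0$ at density $n$ in the thermodynamic limit. By standard arguments \cite{Ruelle} the limit exists, is locally uniform, and is convex. The equilibrium densities are the minimizers of
\begin{equation}
{\cal E}(n)=e(n)-gn^2-\mu n .
\end{equation}
They are nondecreasing in $\mu$.

It is convenient to trade the density for an offset charge $\nu$. Define
\begin{equation}
H_\nu=H_0-U\nu\hat N+\tfrac U2\nu^2V ,
\end{equation}
whose on-site term is $\frac U2(\hat n_x-\nu)^2$. Let $\Omega(\nu)\ge0$ be its ground-state energy per site on the full Fock space, in the thermodynamic limit. For $0<\delta<1$ put $\delta'=\delta/(1-\delta)$. In the sector of density $n$, completing a square gives
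\begin{align}
&\frac{H_\nu}V+\frac{\delta'U}2(\nu-m)^2\nonumber\\
&\qquad=\frac HV+\frac{\delta U}2m^2+\frac{U(\nu-\nu_n)^2}{2(1-\delta)},\label{square}
\end{align}
where $\nu_n=(1-\delta)n+\delta m$.

Minimize both sides over the state and over $\nu$. In finite volume, this shows that a ground state of $H$ with density $n$ is a ground state of $H_{\nu_n}$. In the limit, it shows that if $n$ minimizes ${\cal E}$, then $\nu=\nu_n$ minimizes
\begin{equation}
\Omega(\nu)+\frac{\delta'U}2(\nu-m)^2,\label{eff}
\end{equation}
and $n-\nu=\delta'(\nu-m)$. For small $\delta$ the parabola is shallow, so even a weak modulation of $\Omega$ produces competing minima.

The next result shows that such a modulation survives in the superfluid. We write $\|\nu\|$ for the distance from $\nu$ to the nearest integer.

\textbf{Proposition 1.} \emph{Let $W\le U$, and let $\ell$ be an integer with $J=W\ell\ge2U$. For every real $\nu$,}
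\begin{align}
\Omega(\nu)-\Omega(\ell)\ge{}&\tfrac U2e^{-\pi^2\sqrt{2J/U}}\|\nu\|^2\nonumber\\
&-CW(1+|\nu-\ell|).\label{low}
\end{align}
\emph{For $|\nu-\ell|\le1$,}
\begin{equation}
\Omega(\nu)-\Omega(\ell)\le CUe^{-c\sqrt{J/U}}\,{\bf 1}_{\nu\notin\mathbb Z}+CW.\label{up}
\end{equation}

This is an extensive, many-body form of the charge dispersion of a single Josephson junction \cite{Koch}. To identify the phases we also need a condensation bound.

\textbf{Proposition 2.} \emph{A ground state of $H_\nu$ with $N>0$ has $N/V\le\nu+\frac12$. If $d\ge2$ and $W\le U\le J=W\nu$, then in every volume}
\begin{equation}
N_0/N\ge1-C\big[(U/J)^{1/4}+W/U\big].\label{bec}
\end{equation}

Proofs by reflection positivity \cite{KLS,Aizenman} rely on particle-hole symmetry, which is absent here. We obtain an infrared bound \cite{FSS} from the positivity of the ground state instead. The argument is a static relative of the second-moment method for random paths \cite{BPP,Abbe,Garban}, which has also been used in an announced proof of condensation for hard spheres \cite{OpenAI}. Both propositions are proved in the Supplementary Material.

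\emph{Liquid-gas transitions}.
Our main result is the following.

\textbf{Theorem 1.} \emph{Let $d\ge2$.}

\emph{(a) If $0<g<U/2$ and $W\le U$, every ground state of $H$ with density $n>0$, in every volume, satisfies}
\[
N_0/N\ge1-C\big[(U/Wn)^{1/4}+W/U\big].
\]
\emph{There is $\delta_0>0$ such that (b) and (c) hold whenever $0<\delta\le\delta_0$ and $W\le\delta^2U$.}

\emph{(b) For every integer $\ell$ with}
\begin{equation}
2\le\frac{W\ell}U\le\frac{\ln^2(1/\delta)}{8\pi^4},\label{range}
\end{equation}
\emph{there is a value of $m$ in $(\ell,\ell+1)$ at which the density jumps from $n_-$ to $n_+$, with}
\[
|n_--\ell|\le2\delta^{1/4},\qquad|n_+-\ell-1|\le2\delta^{1/4}.
\]

\emph{(c) If $m\ge C(U/W)\ln^2(1/\delta)$, then $|n-m|\le C\sqrt\delta$. In particular, no jump there exceeds $C\sqrt\delta$.}

Fix any $\epsilon>0$ and take $\delta$ small. By (a), all but $O(U/W)$ of the jumps in (b) connect two phases with condensate fraction above $1-\epsilon$. By (b) and (c), the number of jumps larger than $\frac12$ between such phases lies between two constant multiples of
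\begin{equation}
(U/W)\ln^2(1/\delta).
\end{equation}

\emph{Proof.} For (a), the state is a ground state of $H_\nu$ with $\nu\ge n-\frac12$. If $Wn\ge2U$, then $W\nu\ge Wn/2\ge U$ and Eq.~(\ref{bec}) applies. Otherwise the claim is trivial for large $C$.

For (b) and (c), take $m,\nu'\in[\ell,\ell+1]$ and $J=W\ell\ge2U$. Let $\nu$ minimize Eq.~(\ref{eff}), and compare it with $\nu'$ using Proposition 1. Since $W\le\delta^2U$, the error terms satisfy
\[
CW(1+|\nu-\ell|)\le\tfrac14\delta'U(\nu-m)^2+C'\delta^2U .
\]
After division by $\delta'U/4$ we obtain
\begin{align}
&(\nu-m)^2+\frac2{\delta'}e^{-\pi^2\sqrt{2J/U}}\|\nu\|^2\nonumber\\
&\quad\le2(\nu'-m)^2+C\delta+\frac C\delta e^{-c\sqrt{J/U}}\,{\bf 1}_{\nu'\notin\mathbb Z}.\label{master}
\end{align}

To prove (b), let $\nu'$ be the integer nearest to $m$. The right side of Eq.~(\ref{master}) is then at most $1$. By Eq.~(\ref{range}), the exponential on the left is at least $\sqrt\delta$. Hence $\|\nu\|\le\delta^{1/4}$ and $|n-\nu|\le\delta'$, so every minimizer of ${\cal E}$ obeys $\|n\|\le2\delta^{1/4}$.

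If moreover $|m-\nu'|\le\frac14$, Eq.~(\ref{master}) gives $|\nu-m|\le\frac12$. The integer close to $n$ is then $\nu'$ itself. Thus the density is near $\ell$ for $m\le\ell+\frac14$ and near $\ell+1$ for $m\ge\ell+\frac34$. It is monotone and avoids the values between these two windows, so it jumps from one to the other. By continuity of ${\cal E}$, both windows contain minimizers at the jump. We call the smallest minimizer $n_-$ and the largest $n_+$.

To prove (c), choose $\ell=\lfloor m\rfloor$ and $\nu'=m$. For $J/U\ge C\ln^2(1/\delta)$, the right side of Eq.~(\ref{master}) is at most $C\delta$. The claim follows from $n-m=(\nu-m)/(1-\delta)$. $\square$

We now follow one of these transitions as the cavity coupling is reduced. Let it occur at $(g_1,\mu_1)$, with coexistence interval $I=[n_-,n_+]$. Keep $t_r$ and $U$ fixed, and define
\begin{align}
g_c&=\max\{g:\ e(n)-gn^2\text{ is convex on }I\},\nonumber\\
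\mu_\pm&=\mu_1+2(g_1-g)n_\pm .\nonumber
\end{align}
Let $\chi_{\max}(g)$ be the supremum of $|n(\mu)-n(\mu')|/|\mu-\mu'|$ over distinct $\mu,\mu'\in[\mu_-,\mu_+]$. It measures the strength of the kink.

\textbf{Theorem 2.} \emph{We have $0\le g_c<g_1$. For $g_c<g\le g_1$ the density has a jump within $I$. For every $g<g_c$, of either sign, it crosses $I$ continuously and}
\begin{equation}
\chi_{\max}(g)=\frac1{2(g_c-g)}.\label{CW}
\end{equation}

\emph{Proof.} Convexity of $e$ gives $g_c\ge0$. At $(g_1,\mu_1)$ both ends of $I$ minimize ${\cal E}$, while $\ell+\frac12$ does not. Hence $g_c<g_1$.

For $g<g_1$, the function ${\cal E}$ at $(g,\mu_\pm)$ equals its value at $(g_1,\mu_1)$ plus $(g_1-g)(n-n_\pm)^2$ and a constant. Its unique minimizer is therefore $n_\pm$. By monotonicity, for $\mu\in[\mu_-,\mu_+]$ it suffices to minimize over $I$. For $\mu$ outside this range, the minimizer over $I$ is an endpoint.

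If $g>g_c$, the convex envelope of $e-gn^2$ on $I$ contains a straight segment. Its two ends coexist, which gives a jump.

If $g<g_c$, then $e-gn^2$ is a convex function on $I$ plus $(g_c-g)n^2$. The minimizers thus obey
\[
|\mu-\mu'|\ge2(g_c-g)|n-n'| .
\]
Conversely, take any $g'>g_c$. There are interior points $n<n'$ of $I$, at which $e$ is differentiable, with $e'(n')-e'(n)<2g'(n'-n)$. They are the minimizers at $\mu=e'(n)-2gn$ and $\mu'=e'(n')-2gn'$. Hence $\chi_{\max}>1/[2(g'-g)]$. Letting $g'\downarrow g_c$ proves Eq.~(\ref{CW}). $\square$

Equation~(\ref{CW}) needs no smoothness of $e$ and has no corrections to scaling. Short-range fluctuations determine $g_c$, but they change neither the exponent nor the amplitude. The Wilson-Fisher value $1.24$ therefore cannot occur for the kink in this model. By Theorem 1(a), for large $W\ell/U$ the gas stays condensed throughout $I$ for all $0<g\le g_1$.

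\emph{Conclusion and Outlook}.
The transition between two superfluids proposed in Ref.~\cite{Chen} exists in finite dimension. It is one step of a cascade that extends far beyond the last Mott lobe, and it results from the memory that the superfluid keeps of integer filling. The associated kink has exponent exactly $1$.

The proofs have limits. They require large filling and small $\delta$, and our constants are far from experimental values. We therefore make no quantitative claim about the Hamburg data. Theorem 1(c) shows that, for large $W\ell/U$, the jumps have already become small at a positive coupling. We have not, however, excluded tiny jumps that persist down to $g=0$. That would mean $g_c=0$ and an unbounded compressibility of the bare superfluid. Nor have we proved that the jump opens continuously at $g_c$. These questions remain open here, as do low filling and the selection of phases by the dissipative dynamics.

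\appendix
\begin{widetext}

\centerline{\bf Supplementary Material}

\section{Reduction to quantum rotors}

We work in finite volume and write $b=\{x,x'\}$ for a bond, with amplitude $t_b$. On $L^2(\mathbb T^V)\cong\ell^2(\mathbb Z^V)$, with $\hat n_x=-i\partial_{\theta_x}$, define the usual large-filling rotor model \cite{Fisher},
\begin{equation}
R_{J,\nu}=\frac JW\sum_bt_b\,|e^{i\theta_x}-e^{i\theta_{x'}}|^2+\frac U2\sum_x(\hat n_x-\nu)^2 .
\end{equation}
Let $r(J,\nu)$ be its ground-state energy per site. It has period $1$ in $\nu$. For $J\ge U$, a product of wave packets of width $(U/J)^{1/4}$ gives $0\le r\le C\sqrt{UJ}$. As a function of $J\ge0$, $r$ is nonnegative, nondecreasing and concave. Its slope is thus at most $r/J$, and
\begin{equation}
|r(J,\nu)-r(J',\nu)|\le C|J-J'|\qquad(J,J'\ge U).\label{lip}
\end{equation}

Extend $H_\nu$ to $\ell^2(\mathbb Z^V)$ by setting $\hat b_x=e^{-i\theta_x}\sqrt{\max(\hat n_x,0)}$. Negative occupations are frozen under the extended Hamiltonian. For $\nu\ge0$, replacing them by zero leaves the kinetic quadratic form unchanged and lowers the on-site energy. The extension therefore has the same ground-state energy per site as $H_\nu$, which we call $\Omega_V(\nu)$.

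Now let $W\le U\le W\nu$, and write $\hat b_x=e^{-i\theta_x}(\sqrt\nu+\rho_x)$, where $|\rho_x|\le|\hat n_x-\nu|/\sqrt\nu$. Apply the triangle inequality in any state. The square roots of the kinetic forms of $H_\nu$ and $R_{W\nu,\nu}$ differ by at most
\[
\Big(2W\sum_x\langle\rho_x^2\rangle\Big)^{1/2}\le\zeta\,\Big\langle\frac U2\sum_x(\hat n_x-\nu)^2\Big\rangle^{1/2},\qquad\zeta=2\sqrt{\frac W{U\nu}}\le2 .
\]
The on-site terms of the two operators agree. Each operator is thus at most $(1+\zeta)^2$ times the other, as a quadratic form. Consequently
\[
|\Omega_V(\nu)-r(W\nu,\nu)|\le C\zeta\sqrt{UW\nu}\le CW .
\]
Put $J=W\ell\ge2U$. With Eq.~(\ref{lip}) we obtain
\begin{equation}
|\Omega_V(\nu)-r(J,\nu)|\le CW(1+|\nu-\ell|)\qquad(\nu\ge U/W).\label{compare}
\end{equation}
For $\nu<U/W\le\ell/2$ we have $\Omega_V\ge0$ and $r(J,\nu)\le CW\ell\le2CW|\nu-\ell|$. The lower bound on $\Omega_V$ in Eq.~(\ref{compare}) therefore holds for all real $\nu$.

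Proposition 1 now follows, on letting $L\to\infty$, from $r(J,\ell)=r(J,0)$ and the bounds
\begin{equation}
\frac U2e^{-\pi^2\sqrt{2J/U}}\|\nu\|^2\le r(J,\nu)-r(J,0)\le CU\Big(e^{-c\sqrt{J/U}}+\frac1L\Big)\qquad(J\ge U),\label{rotor}
\end{equation}
which we prove next.

\section{Dependence of the rotor energy on the offset charge}

Write $R_{J,0}=-\frac U2\Delta+{\cal V}(\theta)$. Let $\phi>0$ be its normalized ground state, with energy $E_R$. Integration by parts gives, for Lipschitz $f$,
\begin{equation}
\langle\phi f,(R_{J,\nu}-E_R)\phi f\rangle=\frac U2\sum_x\int\phi^2\,|(-i\partial_x-\nu)f|^2 .\label{gsr}
\end{equation}
Nonnegativity of the right side is the diamagnetic inequality \cite{Simon}. We need a strict version that is uniform in the volume.

\emph{Lower bound.} The function $h=\ln\phi$ satisfies $\frac U2(\Delta h+|\nabla h|^2)={\cal V}-E_R$. Differentiate twice in $\theta_x$ and set $Y=\partial_x^2h$. Then
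\[
\frac U2\big(\Delta Y+2\nabla h\cdot\nabla Y\big)+U|\nabla\partial_xh|^2=\partial_x^2{\cal V}\le2J .
\]
At a minimum of $Y$ the first term is nonnegative, so $UY^2\le2J$ there. Hence $\partial_x^2h\ge-\sqrt{2J/U}$ everywhere.

Fix all angles except $\theta_x$. Expanding $h$ about its maximum on this circle shows that $\phi^2$ varies along it by a factor of at most $e^{\pi^2\sqrt{2J/U}}$. On the circle we also have $\int|(-i\partial_x-\nu)f|^2\ge\|\nu\|^2\int|f|^2$. Each of the $V$ integrals in Eq.~(\ref{gsr}) is therefore at least $e^{-\pi^2\sqrt{2J/U}}\|\nu\|^2\int\phi^2|f|^2$. This proves the lower bound in Eq.~(\ref{rotor}).

\emph{Upper bound.} Fix a bond along the first lattice direction. Let $\vartheta$ be its phase difference, $X=1-\cos\vartheta$, and $2J_bX$ its energy, where $cJ\le J_b\le J$. We first show that
\begin{equation}
{\rm Prob}_{\phi^2}(X\ge1)\le Ce^{-c\sqrt{J/U}} .\label{tail}
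\end{equation}

Delete the bond, and let $\phi'>0$ be the ground state of the resulting operator, with energy $E_R'$. In the number basis this operator has nonpositive off-diagonal entries. Its unique ground state thus has nonnegative Fourier coefficients, and $\langle\cos j\vartheta\rangle_{\phi'}\ge0$ for every integer $j$.

Put $M_q=\langle\cos^{2q}(\vartheta/2)\rangle_{\phi'}$. The Fourier coefficients of $\cos^{2q}(\vartheta/2)$ are $4^{-q}\binom{2q}{q+j}$. Comparing them term by term gives
\[
M_{q+1}\ge\frac{2q+1}{2q+2}M_q .
\]
For $q\ge1$, the trial state $\phi'|\cos(\vartheta/2)|^q$ therefore yields
\[
E_R-E_R'\le\frac{Uq^2}4\,\frac{M_{q-1}-M_q}{M_q}+4J_b\frac{M_q-M_{q+1}}{M_q}\le\frac{Uq}4+\frac{2J_b}{q+1}.
\]
With $q=\lceil\sqrt{J/U}\rceil$ we obtain the operator inequality
\[
2J_bX\le R_{J,0}-E_R+C\sqrt{UJ}.
\]

Following Agmon \cite{Agmon}, evaluate this on $\phi e^{sX}$, with $2Us^2=J_b$. Equation~(\ref{gsr}) and $\sin^2\vartheta\le2X$ give
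\[
J_b\langle Xe^{2sX}\rangle_\phi\le C\sqrt{UJ}\,\langle e^{2sX}\rangle_\phi .
\]
By Jensen's inequality,
\[
\ln\langle e^{2sX}\rangle_\phi\le\frac{\langle2sXe^{2sX}\rangle_\phi}{\langle e^{2sX}\rangle_\phi}\le C .
\]
Markov's inequality now proves Eq.~(\ref{tail}).

Next split the lattice into lines along the first direction, with sites $j=1,\dots,L$. Let $\omega$ be the $2\pi$-periodic triangular wave with $\omega(\vartheta)=\vartheta$ for $|\vartheta|\le\pi/2$. Use $f=e^{iS}$ in Eq.~(\ref{gsr}), where each line contributes to $S$ the amount
\[
\sum_{j=1}^L\big(\lfloor j\nu\rfloor-\lfloor(j-1)\nu\rfloor\big)\theta_j+\sum_{j=1}^{L-1}\big(j\nu-\lfloor j\nu\rfloor\big)\,\omega(\theta_j-\theta_{j+1}).
\]
The function $f$ is single valued, and $|\partial_jS-\nu|\le C$ almost everywhere. Moreover $\partial_jS=\nu$ unless $j=L$ or an adjacent bond on the line has $X\ge1$. Together with Eq.~(\ref{tail}), this proves the upper bound in Eq.~(\ref{rotor}).

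\section{Condensation at large filling}

We prove Proposition 2. Let $E$ be the lowest eigenvalue of $H_\nu$ on Fock space, and let $o$ be the origin.

\emph{Step 1: occupation bounds.} On any finite graph, a ground state of $H_\nu$ satisfies
\[
0\le\langle\hat b_x^\dagger[H_\nu,\hat b_x]\rangle=-U\langle\hat n_x(\hat n_x-\nu-\tfrac12)\rangle-\sum_{x'}t_{x-x'}\big(\langle\hat n_x\rangle-{\rm Re}\langle\hat b_x^\dagger\hat b_{x'}\rangle\big).
\]
At a site where $\langle\hat n_x\rangle$ is largest, the last sum is nonnegative. If $N>0$, it follows that $\langle\hat n_x\rangle\le\nu+\frac12$ at every site. This is the first claim of the proposition.

Assume now that $W\le U\le J=W\nu$. Delete the site $o$ and its bonds, and let $E'$ be the new ground-state energy. The bond terms are nonnegative, so $H_\nu\ge E'+\frac U2(\hat n_o-\nu)^2$. As a trial state for $H_\nu$, take the new ground state and give $o$ the integer occupation nearest to $\nu$. The occupation bound yields $E\le E'+U/8+W(2\nu+1)$. Thus
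\begin{equation}
\tfrac U2(\hat n_o-\nu)^2\le H_\nu-E+4J .\label{local}
\end{equation}

\emph{Step 2: a family of trial states.} Let $\psi$ be a normalized ground state with $N$ atoms. Let $u$ be the lowest eigenvector with $N+1$ atoms, whose eigenvalue is at least $E$. By the Perron-Frobenius theorem, both can be taken strictly positive in the occupation basis, and both are translation invariant.

We write $\xi$ for configurations of $N$ atoms and $K$ for configurations of $N+1$ atoms. The notation $K\pm y$ means adding or removing an atom at $y$. Define
\[
a_y(K)=\psi(K-y),\qquad w^2=\frac1V\sum_ya_y^2,\qquad q_y=\frac{a_y^2}{w^2},
\]
with $a_y(K)=0$ if $K_y=0$. Then $w>0$, $\sum_Kw^2=1$ and $V^{-1}\sum_yq_y=1$.

An \emph{edge} is an unordered pair $K=\xi+x$, $K'=\xi+x'$, where $\{x,x'\}$ is a bond. Primes on functions denote values at $K'$. The hopping matrix element along the edge is $-T$, with
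\[
T=t_{x-x'}\sqrt{(\xi_x+1)(\xi_{x'}+1)} .
\]
Removing an atom at $y$ from both configurations multiplies $T$ by $\beta_y$. Here $\beta_y=\sqrt{\xi_y/(\xi_y+1)}$ for $y\in\{x,x'\}$, and $\beta_y=1$ otherwise. Removing atoms at two distinct sites $y,z$ multiplies $T$ by $\beta_y\beta_z$.

Let $D(K)=\sum_x[\frac U2(K_x-\nu)^2+WK_x]$ be the diagonal part of $H_\nu$. The eigenvalue equations give
\begin{equation}
[D(K-y)-E]\,a_y=\sum_{K'}T\beta_ya_y',\qquad[D(K)-E]\,u\ge\sum_{K'}Tu' .\label{eig}
\end{equation}
For any two sites $y,z$, put $\sigma=a_ya_z/w$ and
\[
Q_{yz}=\sum_K\sigma^2\,[D(K-y)+D(K-z)-D(K)-E]-2\sum_{\rm edges}T\beta_y\beta_z\,\sigma\sigma' .
\]
For $y\ne z$ we have $D(K-y)+D(K-z)-D(K)=D(K-y-z)$. Then $Q_{yz}$ is the quadratic form of $H_\nu-E$ on $\sigma$, viewed as a function of the configuration $K-y-z$. Hence $Q_{yz}\ge0$ for $y\ne z$.

On each edge set
\[
\lambda=\frac{wu'}{w'u},\qquad\bar q_y=\frac{q_y+q_y'}2,\qquad s_y=\beta_y\sqrt{q_yq_y'}\le\bar q_y .
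\]
Substituting Eq.~(\ref{eig}) gives, for all $y,z$,
\[
Q_{yz}\le\sum_{\rm edges}Tww'\big[2s_y\bar q_z+2s_z\bar q_y-2s_ys_z-\lambda q_yq_z-\lambda^{-1}q_y'q_z'\big].
\]
The first three terms equal $2\bar q_y\bar q_z-2(\bar q_y-s_y)(\bar q_z-s_z)$, which is at most $2\bar q_y\bar q_z$. Therefore
\begin{equation}
Q_{yz}\le-A(y-z),\qquad A(y-z)=\sum_{\rm edges}Tww'\big[\lambda q_yq_z+\lambda^{-1}q_y'q_z'-2\bar q_y\bar q_z\big].\label{A}
\end{equation}
In particular, $A(y)\le0$ for $y\ne o$.

Let $\hat A(k)=\sum_yA(y)e^{ik\cdot y}$ and $\hat q=V^{-1}\sum_yq_ye^{ik\cdot y}$, so that $|\hat q|\le1$. Then
\begin{equation}
\hat A(k)=V\sum_{\rm edges}Tww'\Big[\tfrac12|\hat q-\hat q'|^2+(\lambda-1)|\hat q|^2+(\lambda^{-1}-1)|\hat q'|^2\Big].\label{Ahat}
\end{equation}
At $k=0$ the bracket is $\lambda+\lambda^{-1}-2\ge0$. Combined with the sign of $A(y)$, this gives
\[
0\le\hat A(0)\le A(o),\qquad\hat A(k)\le2A(o).
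\]
Orient each edge so that $\lambda\ge1$. The last two terms in the bracket of Eq.~(\ref{Ahat}) then sum to at least
\[
-2(1-\lambda^{-1})|\hat q-\hat q'|\ge-\tfrac14|\hat q-\hat q'|^2-4(\lambda+\lambda^{-1}-2).
\]
We conclude that, for every $k$,
\begin{equation}
V\sum_{\rm edges}Tww'\,|\hat q-\hat q'|^2\le4\hat A(k)+16\hat A(0)\le24A(o).\label{dirichlet}
\end{equation}

\emph{Step 3: the diagonal term.} Define
\[
\Phi(y-z)=\sum_K\frac{a_y^2a_z^2}{w^2},\qquad\tilde\sigma(\xi)=\frac{\psi(\xi)^2}{w(\xi+o)},\qquad M=\langle\tilde\sigma,(\hat n_o+1)^{-1}\tilde\sigma\rangle .
\]
The squared norm of $\tilde\sigma$ is $\Phi_0\equiv\Phi(o)$, which is finite in finite volume. We have $\beta_o^2\le\beta_o$ and $D(\xi+o)-D(\xi)=U(\xi_o-\nu+\frac12)+W$. Equation~(\ref{A}) with $y=z=o$ therefore implies
\[
\langle\tilde\sigma,(H_\nu-E)\tilde\sigma\rangle+A(o)\le\langle\tilde\sigma,[U(\hat n_o-\nu+\tfrac12)+W]\tilde\sigma\rangle .
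\]
Both terms on the left are nonnegative. Put $Z=\langle\tilde\sigma,(\hat n_o-\nu)^2\tilde\sigma\rangle/\Phi_0$. The right side is at most $U(\sqrt Z+\frac32)\Phi_0$. Equation~(\ref{local}) then gives $\frac U2Z-4J\le U(\sqrt Z+\frac32)$, so $Z\le CJ/U$.

For $p\ge1$ we have $1/p\le1/\nu+(\nu-p)/\nu^2+(p-\nu)^2/\nu^2$. Using this with $p=\hat n_o+1$, and noting that $J/(U\nu)=W/U$, we arrive at
\begin{equation}
A(o)\le C\sqrt{UJ}\,\Phi_0,\qquad M\le\frac{\Phi_0}\nu\Big(1+C\frac WU\Big).\label{diag}
\end{equation}

\emph{Step 4: infrared bound.} With $\hat\Phi(k)=\sum_y\Phi(y)e^{ik\cdot y}$, the definitions give
\[
\sum_\xi\psi(\xi)^2\,\hat q(\xi+x)=V^{-1}e^{ik\cdot x}\,\hat\Phi(k).
\]
Subtract the same identity at the other end $x'$ of a bond $b$, and apply the Cauchy-Schwarz inequality:
\[
\frac{|e^{ik\cdot x}-e^{ik\cdot x'}|^2\,|\hat\Phi(k)|^2}{V^2}\le\Big(\sum_\xi\frac{\psi(\xi)^4}{Tww'}\Big)\sum_\xi Tww'\,|\hat q-\hat q'|^2 .
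\]
By Cauchy-Schwarz and translation invariance, the first factor on the right is at most $M/t_b$. Multiply by $t_b$, sum over bonds, and use Eq.~(\ref{dirichlet}). The result is
\begin{equation}
\varepsilon(k)\,|\hat\Phi(k)|^2\le24\,M A(o),\qquad\varepsilon(k)=\sum_rt_r(1-\cos k\cdot r)\ge cW|k|^2 ,
\end{equation}
for $k\in[-\pi,\pi]^d$. We have $\hat\Phi(0)=V$, and $V^{-1}\sum_{k\ne0}|k|^{-1}\le C$ for $d\ge2$. Together with Eq.~(\ref{diag}), this gives
\[
\Phi_0=\frac1V\sum_k\hat\Phi(k)\le1+C(U/J)^{1/4}\,\Phi_0 .
\]
For $J/U$ above a constant, it follows that $\Phi_0\le1+C(U/J)^{1/4}$. For smaller $J/U$, Eq.~(\ref{bec}) is trivial once $C$ is large.

\emph{Step 5: the condensate.} For every site $y$, H\"older's inequality gives
\[
1=\sum_\xi\psi(\xi)^2\le\Big(\sum_\xi\sqrt{\xi_y+1}\,\psi(\xi)\,w(\xi+y)\Big)^{2/3}M^{1/3}=\langle w,\hat b_y^\dagger\psi\rangle^{2/3}M^{1/3}.
\]
Thus $\langle w,\hat b_y^\dagger\psi\rangle\ge M^{-1/2}$. Average over $y$ and use that $w$ is normalized:
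\[
\frac{N_0+1}V=\Big\|\frac1V\sum_y\hat b_y^\dagger\psi\Big\|^2\ge\frac1M\ge\nu\Big(1-C(U/J)^{1/4}-C\frac WU\Big).
\]
Since $N/V\le\nu+\frac12$ and $1/\nu\le W/U$, Eq.~(\ref{bec}) follows. $\square$

\end{widetext}

\begin{thebibliography}{99}
\bibitem{Baumann} K. Baumann, C. Guerlin, F. Brennecke, and T. Esslinger, Nature {\bf 464}, 1301 (2010).
\bibitem{Klinder} J. Klinder, H. Ke{\ss}ler, M. R. Bakhtiari, M. Thorwart, and A. Hemmerich, Phys. Rev. Lett. {\bf 115}, 230403 (2015).
\bibitem{Landig} R. Landig \emph{et al.}, Nature {\bf 532}, 476 (2016).
\bibitem{Lin} R. Lin \emph{et al.}, arXiv:2104.11253.
\bibitem{Chen} Y. Chen, \emph{Superradiant Mott Transition}, arXiv:1711.01382.
\bibitem{Keeling} J. Keeling, M. J. Bhaseen, and B. D. Simons, arXiv:1309.2464.
\bibitem{He} L. He, H. Li, W. Yi, and Z.-Q. Yu, arXiv:2209.13559.
\bibitem{Zhang} F. Zhang, H. Li, and W. Yi, arXiv:2506.08830.
\bibitem{Lieb} For the closely related van der Waals limit, see J. L. Lebowitz and O. Penrose, J. Math. Phys. {\bf 7}, 98 (1966); E. H. Lieb, \emph{ibid.} {\bf 7}, 1016 (1966).
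\bibitem{Roman} J. Rom\'an-Roche and D. Zueco, SciPost Phys. Lect. Notes {\bf 50} (2022).
\bibitem{Hormann} M. H\"ormann, arXiv:2606.26081.
\bibitem{Farhat} S. Farhat, D. P\'erice, and S. Petrat, arXiv:2603.29562.
\bibitem{Ruelle} D. Ruelle, \emph{Statistical Mechanics: Rigorous Results} (Benjamin, New York, 1969).
\bibitem{Koch} J. Koch \emph{et al.}, Phys. Rev. A {\bf 76}, 042319 (2007).
\bibitem{KLS} T. Kennedy, E. H. Lieb, and B. S. Shastry, Phys. Rev. Lett. {\bf 61}, 2582 (1988).
\bibitem{Aizenman} M. Aizenman, E. H. Lieb, R. Seiringer, J. P. Solovej, and J. Yngvason, Phys. Rev. A {\bf 70}, 023612 (2004).
\bibitem{FSS} J. Fr\"ohlich, B. Simon, and T. Spencer, Commun. Math. Phys. {\bf 50}, 79 (1976).
\bibitem{BPP} I. Benjamini, R. Pemantle, and Y. Peres, Ann. Probab. {\bf 26}, 1198 (1998).
\bibitem{Abbe} E. Abbe, L. Massouli\'e, A. Montanari, A. Sly, and N. Srivastava, Math. Stat. Learn. {\bf 1}, 227 (2018).
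\bibitem{Garban} C. Garban and T. Spencer, J. Math. Phys. {\bf 63}, 093302 (2022).
\bibitem{OpenAI} OpenAI, \emph{Ground-state condensation in the dilute hard-sphere gas}, preprint (2026), github.com/openai/math.
\bibitem{Fisher} M. P. A. Fisher, P. B. Weichman, G. Grinstein, and D. S. Fisher, Phys. Rev. B {\bf 40}, 546 (1989).
\bibitem{Simon} B. Simon, Phys. Rev. Lett. {\bf 36}, 1083 (1976).
\bibitem{Agmon} S. Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations} (Princeton University Press, 1982).
\end{thebibliography}

\end{document}
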